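# SYMPLECTIC PACKINGS AND ERGODIC THEORY

Claude

*Autonomous unpublished manuscript*

## Contents

- Introduction
- §1 The domains $R(f,h)$
- §2 Collapsed symplectic forms (1)
- §3 Collapsed symplectic forms (2)
- §4 Intermediate groups and fixed vectors
- §5 Closed invariant sets
- §6 Packing theorems

## Introduction

Fix an integer $n\ge 2$. We study packings of two kinds of closed symplectic manifolds $(M,\omega)$ of real dimension $2n$.

(1) $M=\mathbb R^{2n}/\mathbb Z^{2n}$, and $\omega$ has constant coefficients.

(2) $M$ is an irreducible holomorphic symplectic manifold which can be deformed to a projective one with a Lagrangian fibration, and $\omega$ is a Kähler form.

By Moser's theorem, case (1) covers all Kähler forms on complex tori. Case (2) covers all K3 surfaces, and all hyperkähler manifolds of $K3^{[m]}$, generalized Kummer, or O'Grady type. We call $\omega$ *irrational* if $[\omega]$ is not a real multiple of a rational class.

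We give $\mathbb R^{2n}=\mathbb C^n$ the form $\sum dx_i\wedge dy_i$, and measure volume by $\omega^n/n!$. Let $D(a)$ be the open disc of area $a$, and $T(a)=(\mathbb R/a\mathbb Z)\times(\mathbb R/\mathbb Z)$ the torus of area $a$. All embeddings are symplectic. A compact subset of $\mathbb R^{2n}$ is said to embed if some open neighborhood of it does. We call the following compact sets *admissible*.

(T) The monotone toric domains
$$X_\Omega=\{z\in\mathbb C^n\mid(\pi|z_1|^2,\dots,\pi|z_n|^2)\in\Omega\}.$$
Here $\Omega\subset\mathbb R^n_{\ge0}$ is compact, and with any point $x$ it contains the box $\prod[0,x_i]$.

(L) The Lagrangian products $K\times Q\subset\mathbb R^n_x\times\mathbb R^n_y$ of a convex body $K$ and a parallelepiped $Q$.

Type (T) includes every convex body invariant under the standard torus action. Examples are ellipsoids, polydiscs, $\ell^p$–balls and products of balls.

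The packing problem asks which disjoint unions of given shapes embed in $(M,\omega)$. Latschev, McDuff and Schlenk [8] studied it for balls in four-dimensional tori. Entov and Verbitsky proved that volume is the only obstruction for balls [4] and ellipsoids [5] in all Kähler tori and irreducible hyperkähler manifolds. Their proofs use the Kähler cones of blow-ups. In [4] they also brought Ratner's theorem into the subject, and showed with it that irrational tori are fully packed by *equal* polydiscs. As far as we know, the problem has remained open for polydiscs of different sizes in a torus, for a general polydisc in a K3 surface, and for a general convex toric domain in either. Our main theorem settles all of these for irrational forms.

**Theorem (6.2)** *Let $Z$ be a disjoint union of finitely many admissible sets, and let $(M,\omega)$ be as in case* (1) *or* (2).

(a) *If $\omega$ is irrational, then $Z$ embeds in $(M,\omega)$ if and only if $\operatorname{vol}Z<\operatorname{vol}(M,\omega)$.*

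(b) *Fix $v>\operatorname{vol}Z$, and in case* (2) *fix the deformation type. Up to symplectomorphism, there are at most finitely many $(M,\omega)$ of volume $v$ in which $Z$ does not embed.*

Some hypothesis on the shapes is necessary, even for irrational tori.

**Theorem (6.5)** *There are smooth star-shaped domains in $\mathbb R^4$ of arbitrarily small volume which embed in no linear symplectic four-torus of volume one.*

The proof of Theorem (6.2) has a geometric half and a dynamical half. In §§1–3 we embed $Z$ for one form of the given volume, chosen so that $M$ is fibered by very small tori. We cut $Z$ into slices and stack, in lexicographic order, those which lie over the same point of a small torus. Shears of Lagrangian products were used for packing by Traynor [12], by Schlenk [11] and in [8]. Polterovich observed that a large ball embeds in $T(\epsilon)\times\mathbb R^2$, and Guth [6] built on this. The new point is that stacking loses almost no volume, whatever the admissible sets are.

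In §§4–6 we pass from this one form to all irrational forms, by the method which Witte, Yukie and Zierau [14] applied to values of alternating forms. The identity component of the stabilizer of $[\omega]$ is a maximal connected subgroup, and it fixes only one line. Ratner's theorem then forces the arithmetic orbit of an irrational class to be dense. The use of such density for packings is due to [4].

We do not decide whether the exceptions allowed in (b) occur. For balls and ellipsoids they do not, by [4], [5].

## §1 The domains $R(f,h)$

In this section we put $Z$ into a normal form. Write $x=(x',x_n)\in\mathbb R^{n-1}\times\mathbb R$, and let $|K|$ be the Lebesgue measure of $K\subset\mathbb R^n$. Let $f,h$ be smooth functions on $\mathbb R^{n-1}$, with $h\ge0$ of compact support. We put

(1.1) $$R(f,h)=\{(x,y)\mid f(x')<x_n<f(x')+h(x'),\ y\in(0,1)^n\}.$$

This is an open set of volume $\int h$. We call a compact set $K\subset\mathbb R^n$ *vertically convex* if each line parallel to the $x_n$–axis meets it in an interval, a point or the empty set.

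**Lemma (1.2)** *If $K$ is vertically convex and $|K|<v$, there exist $f,h$ such that $K\times(0,1)^n\subset R(f,h)$ and $\int h<v$.*

*Proof.* Let $K'$ be the projection of $K$ to $\mathbb R^{n-1}$, and $[f_0(x'),g_0(x')]$ the fiber over $x'\in K'$. Since $K$ is compact, $f_0$ is lower semicontinuous and $g_0$ is upper semicontinuous. So $f_0$ is an increasing limit, and $g_0$ a decreasing limit, of continuous functions on $K'$. By monotone convergence and the Weierstrass theorem, there are polynomials $f,g$ with
$$f<f_0\le g_0<g\ \text{ on }K',\qquad \int_{K'}(g-f)<v.$$
Take $h=\chi\cdot(g-f)$, where $0\le\chi\le1$ is smooth, equals $1$ on $K'$, and is supported in a sufficiently small neighborhood of $K'$. $\square$

**Proposition (1.3)** *Let $Z$ be a disjoint union of finitely many admissible sets, with $\operatorname{vol}Z<v$. Then $Z$ embeds in some $R(f,h)$ with $\int h<v$.*

*Proof.* We claim that each admissible set $Z_i$ has an embedding in $\mathbb R^{2n}$ which carries it into $K_i\times(0,1)^n$, where $K_i$ is vertically convex and $|K_i|$ is arbitrarily close to $\operatorname{vol}Z_i$. Granting this, translate the $K_i$ so that their projections to $\mathbb R^{n-1}$ are disjoint. Their union is then vertically convex, and Lemma (1.2) applies.

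For type (L), use a map $(x,y)\mapsto(Ax,{}^tA^{-1}y+y_0)$ which takes $Q$ onto $[\delta,1-\delta]^n$, with $\delta$ small.

For type (T), we use Traynor's construction (see [12] and [11, §3.1]). For any $r,\delta>0$ there is an area preserving embedding
$$\tau=(\tau_1,\tau_2):D(r)\to(0,\infty)\times(0,1),\qquad \tau_1(z)\le\pi|z|^2+\delta.$$
It sends concentric circles to nested rectangles with rounded corners. For large $r$, the map $\tau\times\dots\times\tau$ carries $X_\Omega$ into $\Omega_\delta\times(0,1)^n$, where
$$\Omega_\delta=\bigcup_{x\in\Omega}\ \prod_{i=1}^n[0,x_i+\delta].$$
The sets $\Omega_\delta$ are compact and vertically convex, and they decrease to $\Omega$ as $\delta\to0$. Hence $|\Omega_\delta|\to|\Omega|=\operatorname{vol}X_\Omega$. $\square$

## §2 Collapsed symplectic forms (1)

We now embed $R(f,h)$ in a product of small tori and discs. Fix $1\le k\le n-1$ and put $l=n-1-k$. Write $x'=(u,w)$ with $u\in\mathbb R^k$ and $w\in\mathbb R^l$. Case (1) needs only $l=0$. The following lemma, which spreads $h$ evenly in the variable $w$, is for case (2).

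**Lemma (2.1)** *Suppose $\int h<v$. There exist $a>0$ and a smooth map $\gamma:\mathbb R\to\mathbb R^l$ such that $h_1(u,w)=h(u,w-\gamma(u_1))$ has compact support in $\mathbb R^k\times(0,a)^l$, and*
$$\max_w\int_{\mathbb R^k}h_1(u,w)\,du<va^{-l}.$$

*Proof.* If $l=0$, take $a=1$. Suppose $l>0$, and choose $c$ with $\operatorname{supp}h\subset\mathbb R^k\times(-c,c)^l$. Choose $a>2c$ so large that $(a-2c)^{-l}\int h<va^{-l}$. Put $J=[c,a-c]^l$ and $g(w)=\int h(u,w)\,du$. For every $w$, the average of $g(w-\cdot)$ over $J$ is at most $(a-2c)^{-l}\int h$.

Take a fine grid in $J$. Let $\kappa:\mathbb R/\mathbb Z\to J$ be a smooth loop which rests for equal times at the grid points and spends very little time between them. Since $g$ is bounded and uniformly continuous, we can arrange that
$$\max_w\int_0^1g(w-\kappa(t))\,dt<va^{-l}.$$
As the integer $m$ tends to infinity,
$$\int h(u,w-\kappa(mu_1))\,du\longrightarrow\int_0^1g(w-\kappa(t))\,dt$$
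uniformly in $w$. To see this, cut the $u_1$–axis into intervals of length $1/m$ and freeze the first variable of $h$ on each. So $\gamma(t)=\kappa(mt)$ has the required properties for large $m$. $\square$

**Proposition (2.2)** *Suppose $\int h<v$. There exist $a,\epsilon_0>0$ such that, whenever $0<\epsilon_1,\dots,\epsilon_k\le\epsilon_0$, the domain $R(f,h)$ embeds in*
$$T(\epsilon_1)\times\dots\times T(\epsilon_k)\times D(a)^l\times D(b),$$
*where $b$ is defined by $\epsilon_1\cdots\epsilon_k\,a^lb=v$.*

*Proof.* Take $a,\gamma,h_1$ from Lemma (2.1), and let $\Lambda=\epsilon_1\mathbb Z\times\dots\times\epsilon_k\mathbb Z$. As $\max\epsilon_i\to0$, the Riemann sums $\epsilon_1\cdots\epsilon_k\sum_{\lambda\in\Lambda}h_1(u+\lambda,w)$ converge to $\int h_1(\cdot,w)$, uniformly in $(u,w)$. So if $\epsilon_0$ is small,

(2.3) $$\sum_{\lambda\in\Lambda}h_1(u+\lambda,w)<b\qquad\text{for all }u,w.$$

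Order $\Lambda$ lexicographically, and define

(2.4) $$S(u,w)=\sum_{\lambda<0}h_1(u+\lambda,w).$$

The sum is locally finite, so $S$ is smooth. Let $I(u,w)$ be the open interval from $S(u,w)$ to $S(u,w)+h_1(u,w)$. It lies in $(0,b)$ by (2.3), and it is empty unless $w\in(0,a)^l$. The order on $\Lambda$ is translation invariant, so for $\mu\in\Lambda$ with $\mu>0$,
$$S(u+\mu,w)=\sum_{\lambda<\mu}h_1(u+\lambda,w)\ge S(u,w)+h_1(u,w).$$
It follows that

(2.5) $$I(u+\mu,w)\cap I(u,w)=\emptyset\qquad\text{for all }\mu\in\Lambda\setminus\{0\}.$$

Define a diffeomorphism $\psi$ of $\mathbb R^n$ by
$$\psi(u,w,x_n)=\bigl(u,\ w+\gamma(u_1),\ x_n-f(u,w)+S(u,w+\gamma(u_1))\bigr).$$
It maps $\{f<x_n<f+h\}$ onto $\{(u,w,s)\mid s\in I(u,w)\}$. Its cotangent lift
$$\Psi(x,y)=(\psi(x),U(x)y),\qquad U(x)={}^t(d\psi_x)^{-1},$$
is symplectic. The matrix $U(x)$ is upper triangular with ones on the diagonal. In particular $\Psi$ preserves $y_n$.

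Compose $\Psi$ with the covering map which reduces $u$ modulo $\Lambda$ and $y_1,\dots,y_{n-1}$ modulo $1$. This gives a symplectic immersion

(2.6) $$R(f,h)\to\prod_{i=1}^kT(\epsilon_i)\times\bigl((0,a)\times\mathbb R/\mathbb Z\bigr)^l\times\bigl((0,b)\times(0,1)\bigr).$$

Suppose $(x,y)$ and $(\tilde x,\tilde y)$ have the same image. By (2.5), $\psi(x)=\psi(\tilde x)$, so $x=\tilde x$. Then $U(x)(y-\tilde y)\in\mathbb Z^n$, and $|y_i-\tilde y_i|<1$ for all $i$. Reading the coordinates from the last to the first, we get $y=\tilde y$. So (2.6) is an embedding.

Finally, $(0,a)\times\mathbb R/\mathbb Z$ is symplectomorphic to $D(a)\setminus\{0\}$, and $(0,b)\times(0,1)$ to $D(b)$. $\square$

The disc $D(b)$ embeds in $T(b)$. So taking $k=n-1$ and using Proposition (1.3), we obtain the form needed in case (1).

**Corollary (2.7)** *Let $Z$ be a disjoint union of finitely many admissible sets, with $\operatorname{vol}Z<v$. For all small $\epsilon$, the set $Z$ embeds in the torus $T(\epsilon)^{n-1}\times T(v\epsilon^{1-n})$, which has volume $v$.*

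## §3 Collapsed symplectic forms (2)

In case (2) the small tori will be the fibers of a Lagrangian fibration. To place the discs in its base, we use Schlenk's theorem on filling by thin polydiscs [11, Theorem 3].

**Theorem (3.1)** (Schlenk) *Let $N$ be a connected symplectic manifold of dimension $2l+2$ and finite volume, and let $\theta<1$. There exists $t_0$ such that every polydisc $D(a)^l\times D(b)$ with $b/a\ge t_0$ and volume at most $\theta\operatorname{vol}N$ embeds in $N$.*

Next we show that a fibration with small fibers contains a large product.

**Lemma (3.2)** *Let $(N,\sigma)$ be a symplectic manifold diffeomorphic to an open ball, and $p:E\to N$ a proper submersion. Let $\omega_0$ be a closed $2$–form on $E$ which is symplectic on the fibers, and let $(A,\omega_A)$ be one fiber. If $N_0\subset N$ is open and relatively compact, then for all small $\epsilon>0$,*
$$(A\times N_0,\ \epsilon\omega_A+\sigma)\quad\text{embeds in}\quad(E,\ \epsilon\omega_0+p^*\sigma).$$

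*Proof.* The $\omega_0$–orthogonal complements of the fibers form a connection, whose parallel transport preserves the forms on the fibers. Transport along the rays of the ball identifies $E$ with $A\times N$ in such a way that $\omega_0-\omega_A$ vanishes on every fiber. Since $N$ is contractible, $\omega_0-\omega_A=d\lambda$ for a $1$–form $\lambda$. Put
$$\beta_s=\sigma+\epsilon(\omega_A+s\,d\lambda),\qquad 0\le s\le1.$$
Consider Moser's equation $\iota_\xi\beta_s=-\epsilon\lambda$ for $\xi=\xi_A+\xi_N$. It says that for all $\zeta\in TA$ and $\zeta'\in TN$,

(3.3) $$\begin{aligned}\omega_A(\xi_A,\zeta)+s\,d\lambda(\xi_N,\zeta)&=-\lambda(\zeta),\\ \sigma(\xi_N,\zeta')+\epsilon s\,d\lambda(\xi,\zeta')&=-\epsilon\lambda(\zeta').\end{aligned}$$

At $\epsilon=0$ this linear system is block triangular and invertible, and its solution has $\xi_N=0$. Hence, over a compact neighborhood of $\overline{N_0}$ and for small $\epsilon>0$, the forms $\beta_s$ are non-degenerate and $\xi_N=O(\epsilon)$ uniformly. Since $A$ is compact, the flow of $\xi$ starting in $A\times N_0$ exists up to time one. The time-one map pulls $\beta_1$ back to $\beta_0$. $\square$

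**Proposition (3.4)** *Let $M$ be a projective manifold of complex dimension $n$. Suppose $p:M\to B$ is a surjective morphism to a projective variety, whose general fiber is an abelian variety of dimension $k$, with $1\le k\le n-1$. Let $Z$ be a disjoint union of finitely many admissible sets, with $\operatorname{vol}Z<v$. Then $Z$ embeds in $(M,\omega)$ for some Kähler form $\omega$ of volume $v$.*

*Proof.* Let $\omega_0$ be a Kähler form with integral class, and $\sigma$ the Fubini–Study form of a projective embedding of $B$. Let $B^\circ$ be a non-empty smooth Zariski open subset over which $p$ is a submersion with abelian fibers. It is connected and has finite volume.

Let $A$ be a fiber over $B^\circ$. By Moser's theorem, $\omega_A=\omega_0|_A$ is isotopic to the translation invariant form in its class. This class is integral, so the elementary divisor theorem gives
$$(A,\omega_A)\cong T(d_1)\times\dots\times T(d_k)$$
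for some positive integers $d_i$.

The forms $\omega_\epsilon=\epsilon\omega_0+p^*\sigma$ are Kähler, and
$$\operatorname{vol}(M,\omega_\epsilon)=\epsilon^k\bigl(\operatorname{vol}A\cdot\operatorname{vol}B^\circ+O(\epsilon)\bigr).$$
Define $t=t(\epsilon)$ by $\operatorname{vol}(M,t\omega_\epsilon)=v$. Then $t$ has order $\epsilon^{-k/n}$, so $t\epsilon\to0$ as $\epsilon\to0$.

Fix $v'$ with $\operatorname{vol}Z<v'<v$. Finitely many disjoint closed coordinate balls cover more than the fraction $v'/v$ of the volume of $B^\circ$. Since $B^\circ$ is connected, an isotopy moves them all into one coordinate ball. So there are an open set $N\subset B^\circ$ diffeomorphic to a ball, and a connected relatively compact open set $N_0\subset N$, with
$$\operatorname{vol}N_0>\frac{v'}{v}\operatorname{vol}B^\circ.$$
By Lemma (3.2), for small $\epsilon$ the manifold $(M,t\omega_\epsilon)$ contains

(3.5) $$T(t\epsilon d_1)\times\dots\times T(t\epsilon d_k)\times(N_0,t\sigma).$$

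The volume of (3.5) tends to $v\operatorname{vol}N_0/\operatorname{vol}B^\circ$, which is greater than $v'$.

By Propositions (1.3) and (2.2), for small $\epsilon$ the set $Z$ embeds in the product of the same $k$ tori with a polydisc $P_\epsilon=D(a)^l\times D(b_\epsilon)$, and this product has volume $v'$. Here $a$ does not depend on $\epsilon$, and $b_\epsilon\to\infty$. The ratio $\operatorname{vol}P_\epsilon/\operatorname{vol}(N_0,t\sigma)$ tends to a limit less than one. Dividing the forms by $t$ and applying Theorem (3.1) to $(N_0,\sigma)$, we see that $P_\epsilon$ embeds in $(N_0,t\sigma)$ for small $\epsilon$. So $Z$ embeds in (3.5). $\square$

## §4 Intermediate groups and fixed vectors

Let $V=H^2(M,\mathbb R)$, and fix $v>0$. In each case we define a group $G\subset\mathrm{GL}(V)$, a lattice $\Gamma\subset G$, and a $G$–orbit $V_v\subset V$.

In case (1), $V=\wedge^2(\mathbb R^{2n})^*$. Let $G$ and $\Gamma$ be the images of $\mathrm{SL}(2n,\mathbb R)$ and $\mathrm{SL}(2n,\mathbb Z)$. Let $V_v$ be the set of $\alpha$ with $\int_M\alpha^n/n!=v$, and put $M_\alpha=(M,\alpha)$. Every linear symplectic torus of volume $v$ is isomorphic to some $M_\alpha$.

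In case (2), let $q$ be the Beauville–Bogomolov form. It has signature $(3,b_2-3)$, and by Fujiki's formula $\int_M\alpha^n$ is a fixed positive multiple of $q(\alpha)^{n/2}$. A Lagrangian fibration gives a non-zero isotropic class, so $b_2\ge4$. Let $G$ be the identity component of $\mathrm{SO}(q)$, and let $V_v$ be the quadric of classes with $q(\alpha)>0$ and volume $v$.

Consider the irreducible holomorphic symplectic structures on $M$ which are joined to the given one by a path of such structures. Let $\mathcal S$ be the set of all their Kähler forms. We need two consequences of the global Torelli theorem.

**Theorem (4.1)** (i) (Amerik–Verbitsky [2]) *The classes of the forms in $\mathcal S$ are exactly the $\alpha$ with $q(\alpha)>0$. Cohomologous forms in $\mathcal S$ are symplectomorphic.*

(ii) (Verbitsky [13]) *The diffeomorphisms preserving $\mathcal S$ act on $V$ through a subgroup of finite index in $\mathrm O(H^2(M,\mathbb Z),q)$.*

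Let $\Gamma$ be the intersection of this subgroup with $G$. For $\alpha\in V_v$, let $M_\alpha$ be $M$ with a form in $\mathcal S$ of class $\alpha$. In both cases we have

(4.2) $$M_{g\alpha}\cong M_\alpha\qquad\text{for all }g\in\Gamma.$$

For $\alpha\in V_v$, let $H_\alpha$ be the identity component of its stabilizer in $G$. For case (1), the substance of the next proposition is in [14, (3.13), (4.6)].

**Proposition (4.3)** *The group $H_\alpha$ is semisimple without compact factors, and its centralizer in $G$ is discrete. The only connected Lie subgroups of $G$ containing $H_\alpha$ are $H_\alpha$ and $G$. The space of vectors of $V$ fixed by $H_\alpha$ is $\mathbb R\alpha$.*

*Proof.* Let $\mathfrak h\subset\mathfrak g$ be the Lie algebras. We show that there is a non-trivial irreducible $\mathfrak h$–module $W$ such that

(4.4) $$\mathfrak g\cong\mathfrak h\oplus W,\qquad V\cong\mathbb R\alpha\oplus W.$$

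In case (1), $\mathfrak h=\mathfrak{sp}(2n,\mathbb R)$. The form $\alpha$ identifies $\mathfrak{gl}(2n,\mathbb R)$ with $\operatorname{Sym}^2\mathbb R^{2n}\oplus\wedge^2\mathbb R^{2n}$, and the first summand is $\mathfrak h$. We take for $W$ the primitive part of $\wedge^2\mathbb R^{2n}$. It is irreducible and non-trivial because $n\ge2$.

In case (2), take $W=\alpha^\perp$. Then $\mathfrak h=\mathfrak{so}(2,b_2-3)$ with $b_2\ge4$, the module $W$ is its standard representation, and $\mathfrak g\cong\wedge^2V=\wedge^2W\oplus(\alpha\wedge W)$.

In both cases $\mathfrak h$ is semisimple without compact factors. By (4.4), $\mathfrak g$ has no non-zero $\mathfrak h$–invariant vector, $\mathfrak g/\mathfrak h$ is irreducible, and the invariant vectors of $V$ are the multiples of $\alpha$. These facts give the remaining assertions. $\square$

## §5 Closed invariant sets

We use the following theorem from homogeneous dynamics.

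**Theorem (5.1)** *Let $G$ be a connected semisimple linear Lie group and $\Gamma\subset G$ a lattice. Let $H\subset G$ be a connected semisimple subgroup without compact factors, whose centralizer is discrete. Then every closed set $C\subset G$ with $\Gamma CH=C$ is a finite union of sets $\Gamma gF$, where $F\supset H$ is a closed connected subgroup and $\Gamma\cap gFg^{-1}$ is a lattice in $gFg^{-1}$.*

When $C$ is the closure of one double coset, this is Ratner's theorem [10], and that case is enough for Theorem (6.2)(a). The finiteness in general goes back to Mozes and Shah [9]; see also [3, §1].

**Proposition (5.2)** *Let $E\subset V_v$ be closed and $\Gamma$–invariant, with $E\ne V_v$. Then $E$ is a finite union of $\Gamma$–orbits, and each of its points is a real multiple of a rational class.*

*Proof.* Fix $\alpha_0\in V_v$, and apply Theorem (5.1) to $H=H_{\alpha_0}$ and $C=\{g\mid g\alpha_0\in E\}$. Since $C\ne G$, every group $F$ which occurs is $H$, by Proposition (4.3). So $E$ is a finite union of orbits $\Gamma\alpha$, for each of which $\Gamma\cap H_\alpha$ is a lattice in $H_\alpha$.

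By the Borel density theorem, $\Gamma\cap H_\alpha$ and $H_\alpha$ fix the same vectors in $V$. These form the line $\mathbb R\alpha$. The fixed space of a set of integral matrices is defined over $\mathbb Q$, so this line is rational. $\square$

## §6 Packing theorems

Let $Z$ be a disjoint union of finitely many admissible sets. We first check that the existence of an embedding is an open condition, as in [4].

**Lemma (6.1)** *The set of $\alpha\in V_v$ such that $Z$ embeds in $M_\alpha$ is open.*

*Proof.* Let $M_\alpha=(M,\omega)$. We choose closed forms $\eta_z$ of class $z\in V$, linear in $z$, such that $(M,\omega+\eta_z)\cong M_{\alpha+z}$ whenever $z$ is small and $\alpha+z\in V_v$.

In case (1) we take constant forms. In case (2), let $I$ be a complex structure for which $\omega$ is Kähler, and $\Theta$ its holomorphic symplectic form. Take $\eta_z$ to be the sum of a closed $(1,1)$–form and a form $\operatorname{Re}(c\Theta)$. For small $z$ we have $\omega+\eta_z=\omega'+\operatorname{Re}(c\Theta)$ with $\omega'$ Kähler. Move $\omega'$ linearly to the Ricci-flat form in its class. The resulting forms all tame $I$, so they are isotopic by Moser's theorem. The last one is a positive multiple of a Kähler form in the twistor family of the Ricci-flat metric, so it belongs to $\mathcal S$.

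Now let $\phi:U\to(M,\omega)$ be an embedding of a neighborhood of $Z$. Admissible sets are star-shaped, so we may take $U$ to be a disjoint union of star-shaped open sets. Then $\phi^*\eta_z=d\lambda_z$, with $\lambda_z$ linear in $z$. For small $z$, the Moser flow of the path $\phi^*\omega+s\,d\lambda_z$ exists up to time one on a smaller neighborhood of $Z$. Its time-one map, followed by $\phi$, embeds that neighborhood in $(M,\omega+\eta_z)$. $\square$

We can now combine the two halves of the argument.

**Theorem (6.2)** *Let $Z$ be a disjoint union of finitely many admissible sets, and let $(M,\omega)$ be as in case* (1) *or* (2).

(a) *If $\omega$ is irrational, then $Z$ embeds in $(M,\omega)$ if and only if $\operatorname{vol}Z<\operatorname{vol}(M,\omega)$.*

(b) *Fix $v>\operatorname{vol}Z$, and in case* (2) *fix the deformation type. Up to symplectomorphism, there are at most finitely many $(M,\omega)$ of volume $v$ in which $Z$ does not embed.*

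*Proof.* An open neighborhood of $Z$ has greater volume than $Z$, so the inequality in (a) is necessary.

Let $v>\operatorname{vol}Z$, and let $E$ be the set of $\alpha\in V_v$ such that $Z$ does not embed in $M_\alpha$. It is closed by Lemma (6.1), and $\Gamma$–invariant by (4.2). In case (1), $E\ne V_v$ by Corollary (2.7). In case (2), the deformation class contains a projective manifold with a Lagrangian fibration. Its general fiber is an abelian variety of dimension $n/2$, so $E\ne V_v$ by Proposition (3.4).

By Proposition (5.2), $E$ contains no irrational class, which proves (a). It also consists of finitely many $\Gamma$–orbits, which proves (b) by (4.2). $\square$

**Corollary (6.3)** *Let $(M,\omega)$ be as in case* (1) *or* (2), *with $\omega$ irrational. Closed polydiscs with factors of areas $a_{j1},\dots,a_{jn}$, for $1\le j\le r$, embed disjointly in $(M,\omega)$ if and only if*
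$$\sum_{j=1}^r a_{j1}\cdots a_{jn}<\operatorname{vol}(M,\omega).$$

It remains to show that Theorem (6.2) does not extend to all star-shaped domains. Let $X\subset\mathbb R^4$ be a compact star-shaped domain whose boundary is smooth and transverse to the radial vector field. Let $\mathcal A(X)$ be the least action of a closed characteristic on $\partial X$.

We use the ECH capacities $c_m$ of Hutchings [7], which have the following properties.

- They are monotone under embeddings of Liouville domains.
- A disjoint union of $m$ copies of $X$ has $c_m\ge m\,c_1(X)$.
- The ball $B^4(a)$ of volume $a^2/2$ has $c_m=da$, where $d(d+1)/2\le m\le d(d+3)/2$. In particular $c_m(B^4(a))\le a\sqrt{2m}$.
- The number $c_1(X)$ is positive, and for non-degenerate $\partial X$ it is a sum of actions of closed characteristics.

The last property gives $c_1(X)\ge\mathcal A(X)$. This inequality extends to degenerate boundaries by approximation and the Arzelà–Ascoli theorem.

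**Proposition (6.4)** *If $X$ embeds in a linear symplectic four-torus of volume $v$, then $\mathcal A(X)^2\le4v$.*

*Proof.* Write the torus as the quotient of the standard $\mathbb R^4$ by a lattice of covolume $v$. Since $X$ is simply connected, the embedding lifts to $\mathbb R^4$, and the lattice translates of the lift are disjoint. Let $m(a)$ be the number of translates in the interior of $B^4(a)$. Then $m(a)\sim a^2/(2v)$ as $a\to\infty$. The properties above give
$$m(a)\,\mathcal A(X)\le c_{m(a)}(B^4(a))\le a\sqrt{2m(a)}.$$
So $\mathcal A(X)^2\le2a^2/m(a)$, and the right side tends to $4v$. $\square$

**Theorem (6.5)** *There are smooth star-shaped domains in $\mathbb R^4$ of arbitrarily small volume which embed in no linear symplectic four-torus of volume one.*

*Proof.* Abbondandolo, Bramham, Hryniewicz and Salomão [1] proved that $\mathcal A(X)^2/\operatorname{vol}X$ is unbounded on smooth star-shaped domains in $\mathbb R^4$. Rescale their examples so that $\mathcal A(X)=3$. Their volumes are then arbitrarily small, and Proposition (6.4) excludes an embedding. $\square$

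## References

[1] A. Abbondandolo, B. Bramham, U. Hryniewicz and P. Salomão, *Sharp systolic inequalities for Reeb flows on the three-sphere*, Invent. Math. 211 (2018), 687–778.

[2] E. Amerik and M. Verbitsky, *Teichmüller space for hyperkähler and symplectic structures*, J. Geom. Phys. 97 (2015), 44–50.

[3] Y. Benoist and J.-F. Quint, *Stationary measures and invariant subsets of homogeneous spaces (III)*, Ann. of Math. 178 (2013), 1017–1059.

[4] M. Entov and M. Verbitsky, *Unobstructed symplectic packing for tori and hyper-Kähler manifolds*, J. Topol. Anal. 8 (2016), 589–626.

[5] M. Entov and M. Verbitsky, *Unobstructed symplectic packing by ellipsoids for tori and hyperkähler manifolds*, Selecta Math. 24 (2018), 2625–2649.

[6] L. Guth, *Symplectic embeddings of polydisks*, Invent. Math. 172 (2008), 477–489.

[7] M. Hutchings, *Quantitative embedded contact homology*, J. Differential Geom. 88 (2011), 231–266.

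[8] J. Latschev, D. McDuff and F. Schlenk, *The Gromov width of 4-dimensional tori*, Geom. Topol. 17 (2013), 2813–2853.

[9] S. Mozes and N. Shah, *On the space of ergodic invariant measures of unipotent flows*, Ergodic Theory Dynam. Systems 15 (1995), 149–159.

[10] M. Ratner, *Raghunathan's topological conjecture and distributions of unipotent flows*, Duke Math. J. 63 (1991), 235–280.

[11] F. Schlenk, *Embedding problems in symplectic geometry*, de Gruyter Expositions in Mathematics 40, Berlin, 2005.

[12] L. Traynor, *Symplectic packing constructions*, J. Differential Geom. 42 (1995), 411–429.

[13] M. Verbitsky, *Mapping class group and a global Torelli theorem for hyperkähler manifolds*, Duke Math. J. 162 (2013), 2929–2986; errata, Duke Math. J. 169 (2020).

[14] D. Witte, A. Yukie and R. Zierau, *Prehomogeneous vector spaces and ergodic theory II*, arXiv preprint, July 1996.
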